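\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{claim}[prp]{Claim}
\newtheorem{corollary}[prp]{Corollary}
\newtheorem{theorem}[prp]{Theorem}
\theoremstyle{definition}
\newtheorem{prob}[prp]{Problem}

\newcommand{\aut}{{\sf Aut}}
\newcommand{\soc}{{\sf Soc}}
\newcommand{\alt}{{\sf Alt}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\WH}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\Fit}{\mathrm{F}}

\begin{document}

\title[On the symmetry groups of Weyl--Heisenberg SICs]
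{On the symmetry groups and the equivalence of Weyl--Heisenberg sets of $d^2$ equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A SIC is a set of $d^2$ equiangular lines in $\CC^d$. The SICs that are orbits of the Weyl--Heisenberg group are customarily classified up to the action of its normalizer, the extended Clifford group. In 2010, Zhu asked whether this normalizer contains all symmetries of such a SIC, and whether two SICs from different extended Clifford orbits can be isometric. He answered both questions for prime $d$, and found that dimension $3$ is exceptional. We answer them in all remaining dimensions. We prove that, for $d\ge 4$, the automorphism group of any SIC has at most one transitive abelian subgroup. Consequently, every unitary or antiunitary map between two Weyl--Heisenberg SICs belongs to the extended Clifford group. The proof combines bounds on the number of fixed lines with the classification of primitive permutation groups containing a regular abelian subgroup. We also show that the stabilizer of a line in the automorphism group of a Weyl--Heisenberg SIC is abelian of odd order whenever $d+1$ is not a square.
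\end{abstract}

\maketitle

\noindent{\it Keywords:} equiangular set of lines, SIC-POVM, Weyl--Heisenberg group, Clifford group, regular abelian subgroup, primitive permutation group.

\noindent{\it 2020 MSC:} 05E18; 20B25; 42C15; 81P15

\section{Introduction}\label{Introduction}

We study the symmetries of complex equiangular lines that attain the absolute bound. By \cite{DGS}, an equiangular set of lines in $\CC^d$ has at most $d^2$ members. If it has exactly $d^2$, then unit vectors on any two of its lines have inner product of modulus $1/\sqrt{d+1}$, and the set is called a \emph{SIC} (or a SIC-POVM). The \emph{automorphism group} $\aut(\Sigma)$ of a SIC $\Sigma$ is its setwise stabilizer in the projective unitary group $PU(d)$. Two SICs are \emph{equivalent} if some unitary or antiunitary operator maps one onto the other.

Let $(e_j)_{j\in\ZZ_d}$ be the standard basis of $\CC^d$. The operators $e_j\mapsto e_{j+1}$ and $e_j\mapsto e^{2\pi ij/d}e_j$ generate a subgroup $\WH_d\simeq\ZZ_d\times\ZZ_d$ of $PU(d)$, the (projective) \emph{Weyl--Heisenberg group}. A SIC that is an orbit of $\WH_d$ is a \emph{Weyl--Heisenberg SIC}. Apart from the Hoggar lines in $\CC^8$, which form an orbit of a group $\ZZ_2^6$, the known SICs are of this kind up to equivalence. The unitary operators normalizing $\WH_d$ form the \emph{Clifford group}, and the unitary and antiunitary ones together form the \emph{extended Clifford group} (see \cite{Appleby}).

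The extended Clifford group permutes the Weyl--Heisenberg SICs, and it is its orbits that are listed and counted in the literature. For example, the tables of Scott and Grassl \cite{SG} are tables of such orbits. Kopp and Lagarias \cite{KL} conjecture that for $d\ge4$ the number of orbits is the size of the ideal class monoid of the quadratic order of discriminant $(d+1)(d-3)$. Likewise, the symmetries of a Weyl--Heisenberg SIC are usually computed inside the extended Clifford group. The definition of a SIC, however, does not involve any group, and there is no a priori reason for an isometry to respect $\WH_d$. Zhu pointed out that this is often assumed without proof, and formulated the following questions.

\begin{prob}[see {\cite[Section 1]{Zhu10}}]\label{Problem}
\leavevmode
\begin{itemize}
\item[$(A)$] Does every unitary or antiunitary symmetry of a Weyl--Heisenberg SIC belong to the extended Clifford group?
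\item[$(B)$] Can two Weyl--Heisenberg SICs from different orbits of the extended Clifford group be equivalent?
\end{itemize}
\end{prob}

He solved the problem in prime dimensions.

\begin{theorem}[see \cite{Zhu10}]\label{ZhuThm}
Let $d\ne3$ be a prime. Then every unitary or antiunitary symmetry of a Weyl--Heisenberg SIC in $\CC^d$ belongs to the extended Clifford group, and two such SICs are equivalent only if they lie in the same orbit of that group. In dimension $3$ there are SICs whose automorphism groups contain several conjugates of $\WH_3$, and there are equivalent Weyl--Heisenberg SICs in different orbits of the extended Clifford group.
\end{theorem}

To our knowledge, only particular SICs have been treated in composite dimensions. Zhu, Teo and Englert \cite{ZTE} answered $(A)$ for the known Weyl--Heisenberg SICs in dimension $4$, and explicitly given SICs can be tested by the algorithm of \cite[Chapter 10]{Zhu12}. Zhu \cite{Zhu15} also classified the SICs with a $2$-transitive automorphism group; they occur only for $d=2,3,8$.

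Our aim is to solve Problem \ref{Problem} in every dimension $d\ge4$. We prove a more general statement, in which the isomorphism type of the transitive group is not prescribed.

\begin{theorem}\label{MainThm:Unique}
Let $\Sigma$ be a SIC in $\CC^d$, where $d\ge4$. Then $\aut(\Sigma)$ has at most one abelian subgroup that is transitive on $\Sigma$.
\end{theorem}

\begin{corollary}\label{MainCor}
Let $d\ge4$, let $N$ be an abelian subgroup of $PU(d)$, and let $\Sigma_1$ and $\Sigma_2$ be SICs that are orbits of $N$. Then every unitary or antiunitary operator mapping $\Sigma_1$ onto $\Sigma_2$ normalizes $N$. In particular:
\begin{itemize}
\item[$(A)$] every unitary or antiunitary symmetry of a Weyl--Heisenberg SIC in $\CC^d$ belongs to the extended Clifford group;
\item[$(B)$] two Weyl--Heisenberg SICs in $\CC^d$ are equivalent if and only if they lie in the same orbit of the extended Clifford group.
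\end{itemize}
\end{corollary}

Thus dimension $3$ is the only exception, and for $d\ge 4$ the orbits counted in \cite{SG,KL} are exactly the isometry classes. The first assertion of the corollary also applies to tensor products of Weyl--Heisenberg groups.

For the known Weyl--Heisenberg SICs with $d>3$, the stabilizer of a line in the extended Clifford group is observed to be cyclic (see \cite[Section 3]{AFK}). Our second result explains a part of this observation for arbitrary Weyl--Heisenberg SICs.

\begin{theorem}\label{MainThm:Stabilizer}
Let $\Sigma$ be a Weyl--Heisenberg SIC in $\CC^d$, where $d\ge4$ and $d+1$ is not a square, and let $H$ be the stabilizer of a line in $\aut(\Sigma)$. Then $\aut(\Sigma)=\WH_d\rtimes H$, and $H$ is abelian of odd order. If $d$ is a prime power, then $H$ is cyclic.
\end{theorem}

When $d+1$ is a square, $\WH_d$ is still normal in $\aut(\Sigma)$ by Theorem \ref{MainThm:Unique}, but we do not decide whether $H$ is abelian.

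\medskip

The general strategy comes from the work of Tsiovkina \cite{Tsi} on vertex-transitive covers of complete graphs that would yield SICs. There one passes to the permutation group induced on the fibres, that is, on the lines, and bounds the number of fixed points of its elements. One then applies a classification theorem to the actions arising from a system of blocks, and discards candidates by using the fact that the degree is a square. In our situation there is no cover and no bound on the rank. The fixed-point bounds are therefore derived from the relative bound for equiangular lines, and the classification of groups of rank at most $3$ is replaced by Li's classification \cite{Li} of primitive groups with a regular abelian subgroup. This is our only use of the classification of finite simple groups. It reduces the problem to groups with a self-centralizing Fitting subgroup, which we handle by means of the symplectic form carried by a regular abelian subgroup.

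Section \ref{Preliminaries} contains the notation, the fixed-point bounds and the facts about the symplectic form. Theorem \ref{MainThm:Unique} and Corollary \ref{MainCor} are proved in Section \ref{Uniqueness}, and Theorem \ref{MainThm:Stabilizer} in Section \ref{Stabilizer}.

\section{Preliminaries}\label{Preliminaries}

Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$. For a finite group $G$, we write $\Zen(G)$, $\Fit(G)$ and $O_p(G)$ for its centre, its Fitting subgroup and its largest normal $p$-subgroup. Centralizers and normalizers are denoted by $\Cen_G(\cdot)$ and $\Nor_G(\cdot)$. A \emph{component} of $G$ is a subnormal quasisimple subgroup. Distinct components commute, and if $G$ has no components, then $\Cen_G(\Fit(G))\le\Fit(G)$ (see \cite[Section 31]{Asch}). Recall that a transitive abelian permutation group is regular and coincides with its centralizer in the symmetric group.

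We use the following part of Li's classification.

\begin{theorem}[see {\cite[Theorem 1.1]{Li}}]\label{LiThm}
Let $P$ be a finite primitive permutation group with a regular abelian subgroup $A$, and suppose that $P$ is not affine. Then $\soc(P)=T_1\times\dots\times T_l$, where the $T_i$ are non-abelian simple groups permuted transitively by $P$, and $P$ has degree $m^l$. The group $A$ normalizes every $T_i$, and $A=A_1\times\dots\times A_l$ with $|A_i|=m$. Moreover, one of the following holds:
\begin{itemize}
\item[$(i)$] each $A_i$ is cyclic, and $(T_i,m)$ is $(L_k(q),\frac{q^k-1}{q-1})$, $(L_2(11),11)$, $(M_{11},11)$ or $(M_{23},23)$;
\item[$(ii)$] $(T_i,m)=(M_{12},12)$;
\item[$(iii)$] $T_i=\alt_m$, $m\ge5$.
\end{itemize}
\end{theorem}

From now on we keep the following assumptions and notation:
\begin{itemize}
\item $d\ge4$, $n=d^2$ and $t=\sqrt{d+1}$;
\item $\Sigma$ is a SIC in $V=\CC^d$, and $\Pi_x$ is the orthogonal projection onto a line $x\in\Sigma$;
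\item for $g\in\aut(\Sigma)$, a \emph{lift} $\hat g$ is a unitary operator representing $g$, and $\fix(g)$ is the number of lines of $\Sigma$ fixed by $g$.
\end{itemize}

The matrix $(\tr\Pi_x\Pi_y)_{x,y}=(dI+J)/(d+1)$ is invertible, so the $\Pi_x$ form a basis of $\End(V)$. Comparing inner products with this basis gives $\sum_x\Pi_x=dI$. It also follows that $\aut(\Sigma)$ acts faithfully on $\Sigma$, and that $\End(V)$, under conjugation, is the corresponding permutation module. This standard observation (cf.\ \cite{Zhu15}) yields
\begin{equation}\label{eq:trace}
\fix(g)=|\tr\hat g|^2\qquad\text{for all }g\in\aut(\Sigma).
\end{equation}

Suppose that a subgroup $K\le\aut(\Sigma)$ fixes a line of $\Sigma$. No two lines of $\Sigma$ are orthogonal, so a lift of $g\in K$ has the same eigenvalue on all lines of $\Sigma$ fixed by $g$. We call the lift for which this eigenvalue is $1$ \emph{canonical}. The canonical lifts form a linear representation of $K$, and we denote its space of fixed vectors by $V^K$. The left inequality in the next lemma is the relative bound of \cite{DGS}.

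\begin{lemma}\label{Prel:Subspace}
Let $K\le\aut(\Sigma)$ have order $k>1$ and fix exactly $f\ge1$ lines of $\Sigma$. Let $c\ge0$ be such that $\fix(g)\le c^2$ for all $1\ne g\in K$. Then $w=\dim V^K$ satisfies
\begin{equation}\label{eq:w}
\frac{f(d+1)}{d+f}\le w\le c+\frac{d-c}{k}.
\end{equation}
If equality holds on the left, then the sum of the projections onto the $f$ fixed lines is $f/w$ times the projection onto $V^K$.
\end{lemma}
\begin{proof}
The sum $\Phi$ of these projections is a Hermitian operator with image in $V^K$. We have $\tr\Phi=f$ and $\tr\Phi^2=f+f(f-1)/(d+1)=f(d+f)/(d+1)$. The Cauchy--Schwarz inequality $(\tr\Phi)^2\le w\tr\Phi^2$ gives the left inequality and its equality case. The right inequality follows from \eqref{eq:trace}, since $w$ is the average of the traces of the canonical lifts.
\end{proof}

The argument for the last part of the following lemma is similar to the one used by Godsil and Roy \cite{GR} for orbits of elementary abelian $2$-groups.

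\begin{lemma}\label{Prel:Fix}
For $1\ne g\in\aut(\Sigma)$ the following statements hold:
\begin{itemize}
\item[$(1)$] $\fix(g)\le(t+1)^2$;
\item[$(2)$] if $g$ has odd order, then $\fix(g)\le d+1$;
\item[$(3)$] if $g$ has odd prime order $p$ and $\fix(g)\ge d$, then $p=3$ and $\fix(g)\le9$;
\item[$(4)$] if $g$ is an involution and $\fix(g)>0$, then $t$ is an integer.
\end{itemize}
\end{lemma}
\begin{proof}
Replacing $g$ by a power does not decrease the number of fixed lines. So we may assume that $g$ has prime order $p$ and that $\fix(g)=c^2$ with $0<c<d$. All non-identity powers of $g$ fix the same lines, and \eqref{eq:w} for $K=\langle g\rangle$ gives
$$0\ge pc^2(d+1)-(d+c^2)\big(d+(p-1)c\big)=(d-c)\big((p-1)c^2-pc-d\big).$$
Hence
\begin{equation}\label{eq:prime}
(p-1)c^2\le d+pc.
\end{equation}
For $p=2$ this says that $(c-1)^2\le d+1$, that is, $c\le t+1$.

Let $p$ be odd. If $c^2\ge d+2$, then \eqref{eq:prime} implies $(c-1)((p-2)c-2)\le0$. So $c\le2$, which contradicts $c^2\ge6$. This proves $(2)$ and $(1)$. If $c^2\ge d$, then \eqref{eq:prime} implies $(p-2)c\le p$. As $c\ge2$, we get $p=3$ and $c\le3$, which proves $(3)$.

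Finally, let $p=2$. The canonical lift $\hat g$ is a Hermitian involution, and its trace is an integer $e=\pm c$. For $x\in\Sigma$, the number $\tr(\hat g\Pi_x)$ equals $1$ if $g$ fixes $x$, and otherwise is a real number of modulus $1/t$. Summing over $x$, we obtain $de=e^2+j/t$ for some integer $j$. Since $e(d-e)\ne0$, the number $t$ is rational, hence an integer.
\end{proof}

The next lemma fails for $d=3$, and this accounts for the exception in Theorem \ref{ZhuThm}.

\begin{lemma}\label{Prel:Key}
If a subgroup $1\ne K\le\aut(\Sigma)$ fixes exactly $f$ lines of $\Sigma$ and $f\ge d$, then $|K|f<n$.
\end{lemma}
\begin{proof}
Put $k=|K|$ and $w=\dim V^K$, and suppose that $kf\ge n$. Since $f\ge d$, the left inequality in \eqref{eq:w} gives $w\ge t^2/2$.

Let $k$ be odd. By Lemma \ref{Prel:Fix}$(2,3)$, $K$ is a $3$-group, $f\le d+1$, and we may take $c=t$ in \eqref{eq:w}. As $k\ge d^2/(d+1)>3$, we have $k\ge9$. Thus $t^2/2\le w\le(t^2+8t-1)/9$, that is, $7t^2-16t+2\le0$. This is false for $t\ge\sqrt5$.

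Let $k$ be even. By Lemma \ref{Prel:Fix}$(1,4)$, $t\ge3$ is an integer, $f\le(t+1)^2$, and we may take $c=t+1$. Then $k\ge n/f\ge(t-1)^2$, and
$$\frac{t^2}{2}\le w\le t+1+\frac{(t+1)(t-2)}{k}<t+3.$$
This forces $t=3$, so $d=8$, $k\ge4$ and $9/2\le w\le4+4/k$. Hence $w=5$ and $k=4$. But then $f\ge16$, and \eqref{eq:w} gives $w\ge6$, a contradiction.
\end{proof}

For brevity, we call a transitive abelian subgroup of $\aut(\Sigma)$ a \emph{Heisenberg subgroup}. Let $N$ be such a subgroup. It is regular, so by \eqref{eq:trace} the operators $\hat u$, $u\in N$, form an orthogonal basis of $\End(V)$. The rule
$$\hat u\hat v=e^{2\pi i\langle u,v\rangle}\,\hat v\hat u$$
defines an alternating bilinear form $N\times N\to\mathbb{Q}/\ZZ$. This form is non-degenerate, because only scalars commute with all of $\End(V)$. For $A\le N$ we write $A^\perp$ for the orthogonal subgroup in $N$, so that $|A||A^\perp|=n$ and $(A^\perp)^\perp=A$. Recall that a finite abelian group with a non-degenerate alternating form is a direct product of two isomorphic groups. In particular, if it is non-trivial, then it is non-cyclic of square order.

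For $L\le\aut(\Sigma)$, let $\cA(L)$ be the linear span of the lifts of the elements of $L$. It is a subalgebra of $\End(V)$ closed under taking adjoints.

\begin{lemma}\label{Prel:Duality}
Let $N$ be a Heisenberg subgroup and $L\le\aut(\Sigma)$. Then the following statements hold:
\begin{itemize}
\item[$(1)$] a subgroup $L_1\le\aut(\Sigma)$ has the same orbits on $\Sigma$ as $L$ if and only if $\cA(L_1)=\cA(L)$;
\item[$(2)$] for $A\le N$, the commutant of $\cA(A)$ in $\End(V)$ is $\cA(A^\perp)$;
\item[$(3)$] if $N$ normalizes $L$, then $L$ has the same orbits as some subgroup $A\le N$, and $A^\perp$ consists of those $u\in N$ for which $\hat u$ commutes with $\cA(L)$;
\item[$(4)$] if $L$ normalizes $N$, then it preserves the form on $N$, and $[N,L]^\perp=\Cen_N(L)$.
\end{itemize}
\end{lemma}
\begin{proof}
The commutant of $\cA(L)$ is the fixed space of $L$ in the permutation module $\End(V)$. It is spanned by the sums of the $\Pi_x$ over the $L$-orbits, and it determines these orbits. So $(1)$ follows from the double commutant theorem.

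Conjugation by $\hat a$, $a\in A$, multiplies the basis element $\hat u$ by $e^{2\pi i\langle a,u\rangle}$. This gives $(2)$.

In $(3)$, the abelian group $N$ permutes the $L$-orbits transitively. Hence they all have the same stabilizer $A$ in $N$, and $A$ is transitive on each of them. Now apply $(1)$ and $(2)$.

In $(4)$, the form is preserved because conjugation by a unitary operator fixes scalars. Thus $\langle v,gug^{-1}u^{-1}\rangle=\langle g^{-1}vgv^{-1},u\rangle$ for $u,v\in N$ and $g\in L$, and the assertion follows from non-degeneracy.
\end{proof}

\section{Proof of Theorem~\ref{MainThm:Unique}}\label{Uniqueness}

\subsection{Reduction to groups without components}

We first prove the following result.

\begin{theorem}\label{Thm:Fitting}
Let $N\le G\le\aut(\Sigma)$, where $N$ is a Heisenberg subgroup, and let $F=\Fit(G)$. Then the group $FN$ is nilpotent and $\Cen_G(F)\le F$.
\end{theorem}
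\begin{proof}
For a prime $p$, let $N_p$ be the Sylow $p$-subgroup of $N$. By Lemma \ref{Prel:Duality}$(3)$, $O_p(G)$ has the same orbits as a subgroup $A\le N$. These orbits have length $|A|$, so $A$ is a $p$-group. For every prime $q\ne p$ we then have $N_q\le A^\perp$, and so $N_q$ centralizes $O_p(G)$. Hence the $p$-groups $O_p(G)N_p$ for different primes $p$ commute with each other, and their product $FN$ is nilpotent.

It remains to show that $G$ has no components. Suppose that $Q$ is a component, and let $E$ be the product of its $N$-conjugates. Then $E$ is perfect, and $E/\Zen(E)$ is a direct product of copies of $Q/\Zen(Q)$ permuted transitively by $N$. So $E/\Zen(E)$ is a minimal normal subgroup of $EN/\Zen(E)$.

Now let $A\le N$ be the subgroup having the same orbits as $E$, so that $\cA(E)=\cA(A)$. Put $A_0=A\cap A^\perp$. By Lemma \ref{Prel:Duality}$(3)$, $A_0$ is central in $EA$. Also $A_0\ne A$, because $\cA(E)$ is not commutative. The form induced on $A/A_0$ is non-degenerate, so $A/A_0$ is non-cyclic of order $s^2$ for some integer $s$. Fix an $E$-orbit $\Delta$. It is a block for $EN$, with stabilizer $EA$. Let $P$ be the permutation group induced by $EA$ on the set of the $s^2$ orbits of $A_0$ in $\Delta$. It contains $A/A_0$ as a regular subgroup.

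\smallskip

1. \emph{The group $P$ is primitive.} Consider a block for $EA$ that is a union of $A_0$-orbits and is properly contained in $\Delta$. Since $A$ is regular on $\Delta$, this block is an orbit of a subgroup $D$ with $A_0\le D<A$. It is also a block for $EN$ on $\Sigma$. Hence $EN$ permutes the $D$-orbits on $\Sigma$, and the kernel $L$ of this action contains $D$ but not $E$.

The group $E$ is perfect and $E/\Zen(E)$ is minimal normal in $EN/\Zen(E)$, so $L\cap E\le\Zen(E)$. Thus $[[L,E],E]=1$, and $[L,E]=1$ by the three subgroups lemma. For $u\in D$, the map $g\mapsto[\hat u,\hat g]$ is therefore a homomorphism from $E$ to the group of scalars. It is trivial because $E$ is perfect. By Lemma \ref{Prel:Duality}$(3)$ we get $D\le A^\perp$, that is, $D=A_0$, as required.

\smallskip

2. \emph{We have $Q/\Zen(Q)\simeq\alt_{s^2}$ and $s\ge3$.} The image $\overline E$ of $E$ in $P$ is a perfect transitive normal subgroup. Its centre is trivial: otherwise this centre would be transitive, by primitivity, and hence self-centralizing. So $\overline E$ is a direct product of copies of $Q/\Zen(Q)$, and thus a product of non-abelian minimal normal subgroups of $P$. In particular, $P$ is not affine, and Theorem \ref{LiThm} applies to $P$ and $A/A_0$.

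By that theorem $\soc(P)=T_1\times\dots\times T_l$ is a minimal normal subgroup, so it equals $\overline E$. Both $\overline E$ and $A/A_0$ normalize each $T_i$, and together they generate $P$. Hence $l=1$. Case $(i)$ is impossible since $A/A_0$ is not cyclic, and case $(ii)$ is impossible since $12$ is not a square. So case $(iii)$ holds.

\smallskip

3. Write $V$ as a direct sum of irreducible $\cA(A)$-modules. On such a module $W$, the lifts of the elements of $A_0$ act as scalars. So $\End(W)$ is spanned by $|A:A_0|=s^2$ operators, and $\dim W\le s$. The lifts of the elements of $Q$ lie in $\cA(A)$. As $Q$ is non-abelian, they do not all act as scalars on every summand. It follows that $\alt_{s^2}$ has a non-trivial projective representation of degree at most $s$. But for $m\ge9$, every non-trivial projective representation of $\alt_m$ has degree at least $m-2$ (see \cite[Proposition 5.3.7]{KlLi}). Since $s^2-2>s$, this is a contradiction.
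\end{proof}

\subsection{Structure of a minimal counterexample}

Suppose that Theorem \ref{MainThm:Unique} is false for $\Sigma$. Choose a subgroup $G\le\aut(\Sigma)$ that is minimal subject to containing two distinct Heisenberg subgroups. Put $F=\Fit(G)$ and $Y=\Zen(G)$, so that $Y\le F$, and fix a line $o\in\Sigma$.

By minimality, any two distinct Heisenberg subgroups of $G$ generate $G$, so their intersection is central. Conversely, each of them is self-centralizing and hence contains $Y$. Thus
\begin{equation}\label{eq:TI}
N_1\cap N_2=Y\quad\text{for any two distinct Heisenberg subgroups }N_1,N_2\le G.
\end{equation}

\begin{claim}\label{Claim1}
We have $|Y|<d$. Every Heisenberg subgroup of $G$ is normalized by $F$, and none is normal in $G$.
\end{claim}
\begin{proof}
Let $N_1\ne N_2$ be Heisenberg subgroups of $G$. The stabilizer $G_o$ has order at least $|N_1N_2|/n=n/|Y|>1$, and it fixes the $|Y|$ lines of the orbit $Yo$. By Lemma \ref{Prel:Key}, $|Y|<d$.

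The groups $N_1$ and $N_2$ cannot normalize each other. Indeed, otherwise $[N_1,N_2]\le Y$, and Lemma \ref{Prel:Duality}$(4)$, applied in $N_1$, gives $Y^\perp\le\Cen_{N_1}(N_2)=Y$. This contradicts $|Y|<d$.

In particular, we may assume that $N_1$ is not normal in $G$. If $G$ were nilpotent, some element $g\notin\Nor_G(N_1)$ would normalize $\Nor_G(N_1)$. Then $N_1$ and $gN_1g^{-1}$ would be distinct normal Heisenberg subgroups of $\Nor_G(N_1)$, which we have just excluded. So $G$ is not nilpotent.

Let $N$ be any Heisenberg subgroup of $G$. By Theorem \ref{Thm:Fitting}, $FN\ne G$. So $N$ is the only Heisenberg subgroup of $FN$, and $F$ normalizes $N$. Finally, a normal Heisenberg subgroup of $G$ would lie in $F$, and hence would be equal to both $N_1$ and $N_2$.
\end{proof}

Fix a Heisenberg subgroup $N\le G$ and a $G$-conjugate $N'\ne N$. The symbol $\perp$ will refer to the form on $N$. Put $Z=N\cap F$ and $Z'=N'\cap F$. By Claim \ref{Claim1},
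$$[N,F]\le Z\qquad\text{and}\qquad[N',F]\le Z'.$$
Lemma \ref{Prel:Duality}$(4)$ and Theorem \ref{Thm:Fitting} give $Z^\perp\le[N,F]^\perp=\Cen_N(F)\le Z$. Therefore
\begin{equation}\label{eq:Z}
|Z|\ge d>|Y|.
\end{equation}
Also $Z\ne N$, since otherwise $N'$ would be normal in $\langle N,N'\rangle=G$.

\begin{claim}\label{Claim2}
If $u\in N$, $g\in N'\setminus Y$ and $[u,g]\in Y$, then $u\in Z$.
\end{claim}
\begin{proof}
The subgroup $M=ZZ'$ of $F$ is normalized by $N$ and by $N'$, so it is normal in $G$. Let $D$ be the kernel of the action of $G$ on $M/Y$ by conjugation. Since $Y\le Z\le M$, the group $D$ normalizes $Z$. By \eqref{eq:TI} and \eqref{eq:Z}, $N$ is the only Heisenberg subgroup of $G$ containing $Z$, so $D$ normalizes $N$. Thus $N\cap D$ is an abelian normal subgroup of $D$. Hence $N\cap D\le\Fit(D)\le F$, that is, $N\cap D\le Z$.

Now let $u$ and $g$ be as in the statement. The element $ugu^{-1}\in Yg$ lies in $N'\cap uN'u^{-1}$ but not in $Y$. By \eqref{eq:TI}, $u$ normalizes $N'$. Then $[u,Z']\le Z\cap N'=Y$. As $u$ also centralizes $Z$, we obtain $u\in N\cap D\le Z$.
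\end{proof}

\begin{claim}\label{Claim3}
We have $[N,F]=Y^\perp$.
\end{claim}
\begin{proof}
Put $R=N\cap\Zen(F)$ and $R'=N'\cap\Zen(F)$. These subgroups are conjugate and contain $Y$. By Theorem \ref{Thm:Fitting}, $R=\Cen_N(F)$. So, by Lemma \ref{Prel:Duality}$(4)$, it suffices to show that $R=Y$.

Suppose not, and take $g\in R'\setminus Y$. Since $g$ normalizes the abelian group $N$ and lies in $\Zen(F)\trianglelefteq G$, the map $u\mapsto[u,g]$ is a homomorphism from $N$ to $R$. By Claim \ref{Claim2}, the preimage of $Y$ is contained in $Z$. Hence $|N:Z|\le|R:Y|$.

The stabilizer $K$ of $o$ in the group $R'N$ has order $|R':Y|=|R:Y|>1$. The group $R'N$ centralizes $Z$, so $K$ fixes the $|Z|\ge d$ lines of the orbit $Zo$. But $|K||Z|\ge|N:Z||Z|=n$, contrary to Lemma \ref{Prel:Key}.
\end{proof}

\subsection{The final contradiction}

Put $B=[N,F]\le Z$, $B'=[N',F]\le Z'$ and $Y_0=B\cap Y$. By Claim \ref{Claim3} and its conjugate, $B$ and $B'$ are the subgroups orthogonal to $Y$ in $N$ and in $N'$, respectively. By Lemma \ref{Prel:Duality}$(2)$, both $\cA(B)$ and $\cA(B')$ equal the commutant of $\cA(Y)$. Hence $B$ and $B'$ have the same orbits on $\Sigma$. The group $Y_0$ consists of the elements of $Y$ whose lifts commute with $\cA(Y)$, so also $Y_0=B'\cap Y$. Together with \eqref{eq:TI}, this gives
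\begin{equation}\label{eq:B}
B'\cap N=Y_0,\qquad[N,B']\le B,\qquad[Z,B']\le B\cap B'=Y_0.
\end{equation}
The group $S=B/Y_0$ is non-trivial, because $|B|=n/|Y|>|Y|$. The form induced on $S$ is non-degenerate, because $B\cap B^\perp=Y_0$. Write $|S|=s^2$. Then $n=|Y||B|\ge|Y_0|^2s^2$, so
\begin{equation}\label{eq:s}
s|Y_0|\le d.
\end{equation}

We now describe $B'$ by a commutative product. This is a familiar device for abelian regular affine groups; see \cite{CDS} and, in the symplectic setting, \cite{BC}.

Write $N$ additively and identify $\Sigma$ with $N$ by means of $u\mapsto uo$. Then $N$ acts by translations, and its normalizer acts by affine maps. For $b\in B$, there is a unique element $\beta_b\in B'$ that sends $0$ to $b$. It has the form
$$\beta_b(u)=h_bu+b,$$
where $h_b\in G_o$ acts as the automorphism of $N$ induced by conjugation by $\beta_b$. Put $\delta_b=h_b-1\in\End(N)$. By \eqref{eq:B},
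\begin{equation}\label{eq:delta}
\delta_bN\subseteq B\qquad\text{and}\qquad\delta_bB\subseteq\delta_bZ\subseteq Y_0.
\end{equation}
Comparing the linear and the constant terms in $\beta_a\beta_b=\beta_b\beta_a$, we get
\begin{equation}\label{eq:comm}
\delta_a\delta_b=\delta_b\delta_a\qquad\text{and}\qquad\delta_ab=\delta_ba\qquad\text{for all }a,b\in B.
\end{equation}

Since $B'\cap N=Y_0$, the element $h_b$ depends only on $b+Y_0$, and $h_b=1$ if and only if $b\in Y_0$. Further, $\beta_a\beta_b=\beta_{a+b+\delta_ab}$ and $\delta_ab\in Y_0$, so $h_ah_b=h_{a+b}$. Thus
$$K=\{h_b: b\in B\}$$
is a subgroup of $G_o$ isomorphic to $S$. We also have $\delta_{a+b}=\delta_a+\delta_b+\delta_a\delta_b$, and $\delta_a\delta_bN\subseteq Y_0$ by \eqref{eq:delta}. Consequently, for each $u\in N$ the rule
$$\tau_u(b+Y_0)=\delta_bu+Y_0$$
defines an endomorphism $\tau_u$ of $S$, and the map $u\mapsto\tau_u$ is additive. Below we use the same letter for an element of $B$ and for its image in $S$.

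\begin{claim}\label{Claim4}
We have $\tau_u=0$ for $u\in Z$, and $\tau_u$ is invertible for $u\in N\setminus Z$. Moreover, $1+\tau_u$ is invertible for all $u\in N$.
\end{claim}
\begin{proof}
The first assertion follows from \eqref{eq:delta}. Let $b\in B\setminus Y_0$, so that $\beta_b\in N'\setminus Y$. If $\tau_ub=0$, then the commutator of $u$ and $\beta_b$ lies in $Y_0$, and $u\in Z$ by Claim \ref{Claim2}. If $(1+\tau_u)b=0$, then $\beta_b(u)=u+\delta_bu+b\in u+Y_0$. As $B'$ is semiregular and contains $Y_0$, this would give $\beta_b\in Y_0$, which is false.
\end{proof}

\begin{claim}\label{Claim5}
For all $u,v\in N$ and $a,b\in S$ we have $\langle\tau_ua,b\rangle=\langle\tau_ub,a\rangle$ and $\tau_u\tau_v=-\tau_v\tau_u$.
\end{claim}
\begin{proof}
Let $a,b\in B$. Since $h_a$ preserves the form, $\langle u+\delta_au,b+\delta_ab\rangle=\langle u,b\rangle$. Here $\langle\delta_au,\delta_ab\rangle=0$ by \eqref{eq:delta}. Hence
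\begin{equation}\label{eq:tau}
\langle\tau_ua,b\rangle=-\langle u,\delta_ab\rangle,
\end{equation}
and this is symmetric in $a$ and $b$ by \eqref{eq:comm}. Substituting $\delta_bv$ for $b$ in \eqref{eq:tau}, we obtain $\langle\tau_ua,\tau_vb\rangle=-\langle u,\delta_a\delta_bv\rangle$. By \eqref{eq:comm}, this too is symmetric in $a$ and $b$. The two symmetries give
$$\langle\tau_u\tau_vb,a\rangle=\langle\tau_ua,\tau_vb\rangle=\langle\tau_ub,\tau_va\rangle=-\langle\tau_va,\tau_ub\rangle=-\langle\tau_v\tau_ub,a\rangle.$$
It remains to use the non-degeneracy of the form on $S$.
\end{proof}

\begin{claim}\label{Claim6}
The group $S$ is an elementary abelian $2$-group, and $|N:Z|\le s/2$.
\end{claim}
\begin{proof}
Take $u\in N\setminus Z$. Then $\tau_u$ is invertible by Claim \ref{Claim4}, and $2\tau_u^2=0$ by Claim \ref{Claim5}. So $2S=0$. The form on $S$ is therefore symmetric, and Claim \ref{Claim5} says that all the $\tau_u$, $u\in N$, are self-adjoint and commute with each other. They generate a commutative unital ring $\cR$ of characteristic $2$, all of whose elements are self-adjoint.

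Let $U$ be a minimal non-zero $\cR$-submodule of $S$. Then $\cR$ induces on $U$ a finite field $\mathbb{F}$ with $|\mathbb{F}|=|U|$, and $U=\cR b$ for every $0\ne b\in U$. Every element of $\mathbb{F}$ is a square. So for $\rho\in\cR$ there is $\sigma\in\cR$ with $\rho=\sigma^2$ on $U$, and then $\langle\rho b,b\rangle=\langle\sigma b,\sigma b\rangle=0$. Thus $U$ is totally isotropic, and $|\mathbb{F}|=|U|\le s$.

By Claim \ref{Claim4}, the additive map $N\to\mathbb{F}$, $u\mapsto\tau_u|_U$, has kernel $Z$ and does not take the value $1$. Its image is a proper subgroup of $\mathbb{F}$, whence $|N:Z|\le|\mathbb{F}|/2\le s/2$.
\end{proof}

We can now finish the proof of Theorem \ref{MainThm:Unique}. Since $Z\ne N$, Claim \ref{Claim6} gives $s\ge4$. So $K$ is an elementary abelian $2$-group of order $s^2\ge16$. For every $b\in B$, the relations \eqref{eq:delta} and \eqref{eq:s} together with Claim \ref{Claim6} yield
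$$|\delta_bN|\le|N:Z|\,|Y_0|\le\frac{s|Y_0|}{2}\le\frac d2,\qquad\text{so}\qquad\fix(h_b)=|\ker\delta_b|\ge2d.$$
By Lemma \ref{Prel:Fix}$(1,4)$, $t\ge3$ is an integer and $2(t^2-1)\le(t+1)^2$. Hence $t=3$, $d=8$, and each involution of $K$ fixes exactly $16$ lines.

By \eqref{eq:trace}, the canonical lift of such an involution has trace $\pm4$. Its fixed space has dimension at least $6$ by \eqref{eq:w}, so the trace is $4$. Therefore
$$\dim V^K=\frac{8+4(|K|-1)}{|K|}=4+\frac{4}{|K|},$$
which is not an integer. This contradiction proves Theorem \ref{MainThm:Unique}. \qed

\begin{proof}[Proof of Corollary \ref{MainCor}]
Let $U$ be a unitary or antiunitary operator with $U\Sigma_1=\Sigma_2$. In either case, conjugation by $U$ is an automorphism of $PU(d)$. So $UNU^{-1}$ and $N$ are both transitive abelian subgroups of $\aut(\Sigma_2)$, and they coincide by Theorem \ref{MainThm:Unique}. Statements $(A)$ and $(B)$ follow on taking $N=\WH_d$.
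\end{proof}

\section{Proof of Theorem~\ref{MainThm:Stabilizer}}\label{Stabilizer}

In this section $\Sigma$ is an orbit of $N=\WH_d$, the number $d+1$ is not a square, and $H$ is the stabilizer of a line $o\in\Sigma$. By Theorem \ref{MainThm:Unique}, $\aut(\Sigma)=N\rtimes H$. By Lemma \ref{Prel:Fix}$(4)$, $H$ has odd order. As before, we identify $\Sigma$ with the additive group $N=\ZZ_d^2$. Then $H$ acts faithfully by automorphisms preserving the form, so $H\le SL_2(\ZZ_d)$, and $\fix(h)=|\ker(h-1)|$ for $h\in H$.

\begin{lemma}\label{Stab:Lemma}
No element $h\in H$ of prime order satisfies $(h-1)^2=0$.
\end{lemma}
\begin{proof}
Suppose that $h$ is such an element, and put $L=\ker(h-1)$. Then $(h-1)N\subseteq L$, so $\fix(h)=|L|\ge d$. By Lemma \ref{Prel:Fix}$(3)$, $h$ has order $3$ and $d\le|L|\le9$. Since $3(h-1)=h^3-1=0$, the number $d$ is divisible by $3$. So $d=6$ or $d=9$. If $d=6$, then $L$ contains the Sylow $2$-subgroup of $N$ and a subgroup of order $3$. Thus $|L|\ge12$, which is impossible.

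Let $d=9$. Then $|L|=9$, and $L=(h-1)N=L^\perp$ by Lemma \ref{Prel:Duality}$(4)$. For the group $\langle h\rangle$, both bounds in \eqref{eq:w} equal $5$. So Lemma \ref{Prel:Subspace} shows that $\Phi=\frac59\sum_{x\in L}\Pi_x$ is a projection. For $u\in N\setminus L$, its conjugate $\Phi'=\frac59\sum_{x\in u+L}\Pi_x$ is a projection as well. Both commute with $\cA(L)$, so both lie in the commutative algebra $\cA(L^\perp)=\cA(L)$. Hence $\Phi\Phi'$ is a projection. But its trace is $(5/9)^2\cdot81/10=5/2$, a contradiction.
\end{proof}

Write $SL_2(\ZZ_d)$ as the direct product of the groups $SL_2(\ZZ_{p^k})$, where $p^k$ runs over the maximal prime power divisors of $d$. Let $H_p$ be the image of $H$ in $SL_2(\ZZ_{p^k})$, and let $\overline H_p$ be its image in $SL_2(p)$. The kernel of $H_p\to\overline H_p$ is a $p$-group. Since $|\overline H_p|$ is odd, Dickson's list of subgroups (see \cite[II.8.27]{Huppert}) shows that $\overline H_p$ has a normal Sylow $p$-subgroup, of order at most $p$, with cyclic quotient. So $[H_p,H_p]$ is a $p$-group.

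We need the following remark. Let $p$ be odd and $k\ge2$, and let $h\in SL_2(\ZZ_{p^k})$ be an element of order $p$ with $h\equiv1\pmod p$. Write $h=1+p^jX$, where $1\le j<k$ and $X$ is an integer matrix that is non-zero modulo $p$. Then $(1+p^jX)^p\equiv1+p^{j+1}X\pmod{p^{j+2}}$. So $j=k-1$, and therefore
\begin{equation}\label{eq:quadratic}
(h-1)^2=0.
\end{equation}

Suppose that $H$ is not abelian, and take $h\in[H,H]$ of prime order $p$. Then $p$ is odd. Since each $[H_q,H_q]$ is a $q$-group, $p$ divides $d$ and $h$ lies in the direct factor $SL_2(\ZZ_{p^k})$. We show that $(h-1)^2=0$.

Every $p$-element of $SL_2(p)$ satisfies this equation, which settles the case $k=1$. For $k\ge2$ it suffices, by \eqref{eq:quadratic}, to show that $h\equiv1\pmod p$. If $p=3$, this holds because $\overline H_3$ has order at most $3$ and so is abelian. If $p\ge5$, write $h=1+X$. Then $X^2\equiv0\pmod p$, so $X^p\equiv0\pmod{p^2}$ and $1=h^p\equiv1+pX\pmod{p^2}$. Thus $X\equiv0\pmod p$, as required. In all cases we have a contradiction with Lemma \ref{Stab:Lemma}. Hence $H$ is abelian.

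Finally, let $d=p^k$. The kernel of $H\to SL_2(p)$ is a $p$-group. It is trivial for $p=2$ because $|H|$ is odd, and for odd $p$ by \eqref{eq:quadratic} and Lemma \ref{Stab:Lemma}. So $H\simeq\overline H_p$ is the direct product of a group of order at most $p$ and a cyclic group of order prime to $p$. Therefore $H$ is cyclic. \qed

\end{document}
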